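\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}

\title[A heat kernel characterization of compact Lie groups]{A heat kernel characterization of compact Lie groups and their cubic Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ldef}{\coloneqq}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
All higher heat coefficients of Kostant's cubic Dirac operator on a compact Lie group vanish. This article proves the converse. For any twisted Dirac operator with skew torsion on a closed spin manifold, the integrated trace of $\frac12a_1^2-a_2$ is an explicit sum of squares, and it is zero only if the operator is locally the cubic Dirac operator of a compact Lie group. Thus the vanishing of two coefficients on the diagonal forces the vanishing of all of them, on and off the diagonal. We deduce that, in every dimension, one spectral invariant of one natural twisted Dirac operator recognizes the geometry of compact Lie groups. In contrast, the integrated coefficients of the untwisted operator can be prescribed arbitrarily on every closed spin manifold of dimension at least five.
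\end{abstract}
\maketitle

\section{Introduction}

The heat kernel of a compact Lie group has an unusually simple short-time expansion. Once the Laplacian is shifted by a suitable constant, every term but the first is zero (see Dowker~\cite{dowker} and Urakawa~\cite{urakawa}). The shifted Laplacian is the square of Kostant's \emph{cubic Dirac operator}~\cite{kostant}. Hong~\cite{hong} derived this vanishing from the Duflo isomorphism and made it the basis of an approach to the local index theorem on a homogeneous space $G/K$. In that approach one lifts the heat equation to a principal bundle, as Berline and Vergne~\cite{bv} do, but the principal bundle is $G$, where no higher coefficients remain to be estimated.

It is natural to ask on which other manifolds the higher coefficients disappear. For the scalar Laplacian they do so on the product of the unit $3$-sphere with any closed hyperbolic $3$-manifold (see Gilkey and Miatello~\cite{gm}), so the phenomenon is not peculiar to groups. We shall show that for Dirac operators with torsion it is, and that the first two coefficients already decide the matter. Nothing is assumed about the dimension, the fundamental group, the sign of the curvature, or the exterior derivative of the torsion.

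The subject has several antecedents. Dirac operators with skew torsion were studied by Bismut~\cite{bismut}, whose Lichnerowicz formula we use. Cartan and Schouten~\cite{cs} classified the flat connections with skew torsion; see Agricola and Friedrich~\cite{af2} for a modern proof. The method of extracting rigidity from a quadratic heat invariant is that of Berger, Patodi~\cite{patodi}, and Tanno~\cite{tanno}. Without torsion our main formula reduces to the classical expression for the second heat coefficient of the Riemannian Dirac operator (Dlubek and Friedrich~\cite{df}). With torsion, that coefficient has been worked out in dimension four in connection with the spectral action \cite{hps,ilv,ps}. What we add is an integral identity, valid in all dimensions, that controls the indefinite part of this coefficient by the curvature of the connection with torsion.

Let us describe the results. Let $M$ be a closed connected Riemannian spin manifold of dimension $n\ge3$. Let $H$ be a real $3$-form on $M$, and let $V$ be a Hermitian vector bundle with a unitary connection of curvature $F$. Consider the operator
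\[ D=D_0+\tfrac14c(H), \]
where $D_0$ is the Riemannian Dirac operator twisted by $V$, and $c$ is Clifford multiplication. On the diagonal, the kernel of $e^{-tD^2}$ has an expansion
\[ k_t(x,x)\sim(4\pi t)^{-n/2}\bigl(1+a_1(x)t+a_2(x)t^2+\dotsb\bigr) \]
whose coefficients are endomorphisms of the fiber at $x$. Write $\tau$ for the trace divided by the rank, and put
\begin{equation}\label{eq:phi}
 \Phi(D)\ldef\int_M\tau\bigl(\tfrac12a_1^2-a_2\bigr).
\end{equation}
Our main result (Theorem~\ref{thm:main}) is the identity
\begin{equation}\label{eq:main}
\begin{split}
 1440\,\Phi(D)=\int_M\Bigl(&7|R^H|^2+8|\Ric^H|^2+120|F|^2\\
 &+\tfrac43|\nabla H|^2+2|\delta H|^2+\tfrac16|J-2\,dH|^2\Bigr).
\end{split}
\end{equation}
Here $R^H$ and $\Ric^H$ are the curvature and the Ricci tensor of the metric connection with torsion $H$, and the $4$-form $J$ measures the failure of the Jacobi identity for the bracket defined by $H$. So $\Phi(D)\ge0$. Equality holds exactly when $M$ is covered by a Lie group with a bi-invariant metric and $D$ lifts to a sum of copies of Kostant's operator. One consequence is that the quotients of simply connected manifolds on which Hong's simplification is available are all biquotients (Corollary~\ref{cor:biq}).

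The number $\Phi(D)$ is not a coefficient of the heat trace, because $a_1$ is squared before it is integrated. The coefficients of the heat trace are, up to the rank, the numbers
\[ I_k(D)\ldef\int_M\tau(a_k). \]
What they determine depends on the twisting bundle. If $V$ is the exterior algebra of $\wedge^2TM$, with the connection induced by the torsion connection, then $I_2(D)\ge0$, again with equality only for Kostant's operator (Theorem~\ref{thm:hear}). Hence the spectrum of this one operator tells, in any dimension, whether $(M,H)$ is locally a compact Lie group with its canonical $3$-form. If $V$ is trivial and $n\ge5$, the sequence $I_0,I_1,I_2,\dotsc$ is subject to no restriction other than $I_0>0$, whatever the manifold (Theorem~\ref{thm:flex}).

Two questions are left open. We do not classify the operators whose expansion stops after some later term, which is a form of Hadamard's problem on Huygens' principle. Nor do we decide whether the full spectrum of the untwisted operator always recognizes a Lie group; Corollary~\ref{cor:spec} gives a partial answer.

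Section~\ref{sec:dirac} fixes the conventions and records the standard formulas. Section~\ref{sec:curv} contains the integral identity. The rigidity theorem is proved in Section~\ref{sec:rigid}, and the heat trace is treated in Section~\ref{sec:trace}.

\section{Dirac Operators with Torsion and Their Heat Coefficients}\label{sec:dirac}

Indices refer to a local orthonormal frame $\{e_i\}_{i=1}^n$, and repeated indices are summed. The squared norm of a tensor is the sum of the squares of all its components. This applies to differential forms as well, so that $|H|^2=H_{ijk}H_{ijk}$. Integrals are taken with respect to the Riemannian measure.

We denote the Levi-Civita connection by $\nabla$, and set
\[ R_{ijkl}=\langle R(e_i,e_j)e_k,e_l\rangle,\qquad \Ric_{jk}=R_{ijki},\qquad s=\Ric_{jj}, \]
so that the sphere has $s>0$. The differential and the codifferential of $H$ are
\begin{align*}
 (dH)_{ijkl}&=\nabla_iH_{jkl}-\nabla_jH_{ikl}+\nabla_kH_{ijl}-\nabla_lH_{ijk},\\
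 (\delta H)_{jk}&=-\nabla_iH_{ijk}.
\end{align*}
The metric connection with torsion $H$ is defined by
\[ \langle\nabla^H_XY,Z\rangle=\langle\nabla_XY,Z\rangle+\tfrac12H(X,Y,Z). \]
Its curvature is $R^H$, its Ricci tensor is $\Ric^H_{jk}=R^H_{ijki}$, and its scalar curvature is $s^H=s-\frac14|H|^2$.

Let $\Sp$ be the spinor bundle. The operators $c_i=c(e_i)$ satisfy $c_ic_j+c_jc_i=-2\delta_{ij}$, and a $p$-form $\omega$ acts by $c(\omega)=\frac1{p!}\omega_{i_1\dots i_p}c_{i_1}\dotsm c_{i_p}$. The connection $\nabla^H$ lifts to $\Sp$ as $\nabla_X+\frac14c(\iota_XH)$. Its tensor product with the connection of $V$ is again written $\nabla^H$, and has curvature
\[ \Omega_{ij}=\tfrac14R^H_{ijkl}c_kc_l+F_{ij}. \]
A product of a positive even number of distinct $c_i$ is traceless. Hence, with $|F|^2\ldef-\tau(F_{ij}F_{ij})$, we have
\begin{equation}\label{eq:omega}
 \tau(\Omega_{ij}\Omega_{ij})=-\tfrac18|R^H|^2-|F|^2.
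\end{equation}

The Lichnerowicz formula for $D$ (Bismut~\cite[Thm.~1.3]{bismut}; see also Agricola and Friedrich~\cite[\S\,6]{af1}) states that
\begin{equation}\label{eq:lich}
 D^2=(\nabla^H)^*\nabla^H+W,\qquad
 W=\tfrac14s-\tfrac1{48}|H|^2+\tfrac14c(dH)+c(F).
\end{equation}
Near the diagonal, the heat kernel of such an operator has an expansion
\[ k_t(x,y)\sim\frac{e^{-d(x,y)^2/4t}}{(4\pi t)^{n/2}}\sum_{k=0}^\infty u_k(x,y)t^k, \]
in which the $u_k$ are determined locally by the operator, and $a_k(x)=u_k(x,x)$. The first two coefficients are (Gilkey~\cite[Thm.~4.1.6]{gilkey}; Vassilevich~\cite[\S\,4]{vass}):
\begin{equation}\label{eq:coef}
\begin{split}
 a_1&=\tfrac16s-W,\\
 a_2&=\tfrac12a_1^2+\tfrac1{12}\Omega_{ij}\Omega_{ij}+\tfrac1{180}\bigl(|R|^2-|\Ric|^2\bigr)
 -(\nabla^H)^*\nabla^H\bigl(\tfrac1{30}s-\tfrac16W\bigr).
\end{split}
\end{equation}
The trace of the last term integrates to zero. So Equations~\eqref{eq:omega} and~\eqref{eq:coef} give
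\begin{equation}\label{eq:phi0}
 1440\,\Phi(D)=\int_M\Bigl(15|R^H|^2+120|F|^2-8\bigl(|R|^2-|\Ric|^2\bigr)\Bigr).
\end{equation}
Two different curvature tensors appear here with opposite signs, and the task of the next section is to compare them. We also note that
\begin{equation}\label{eq:a1}
 a_1=-\tfrac1{12}s^H-\tfrac14c(dH)-c(F).
\end{equation}
The three summands are orthogonal with respect to $\tau$, and therefore
\begin{equation}\label{eq:a1sq}
 720\,\tau(a_1^2)=5(s^H)^2+\tfrac{15}8|dH|^2+360|F|^2.
\end{equation}

We say that $D$ is \emph{of Kostant type} if $V$ is flat and the universal cover of $M$ is a Lie group with a bi-invariant metric, on which $H$ lifts to the form $-\langle[X,Y],Z\rangle$ of left-invariant vector fields. Such a group is the product of a vector group and a compact semisimple group, so it is locally isomorphic and isometric to a compact Lie group.

To explain the name, let $\{E_i\}$ be a left-invariant orthonormal frame. Since $\nabla_XY=\frac12[X,Y]$ for left-invariant fields, this frame is $\nabla^H$-parallel. Use it to trivialize $\Sp$ on the cover, and trivialize $V$ by parallel sections. Then $D=c_iE_i-\frac12c(H)$, that is,
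\[ D=c_iE_i+\tfrac1{12}\langle[E_i,E_j],E_k\rangle c_ic_jc_k. \]
This is the cubic Dirac operator; it is $\sqrt{-2}$ times the operator denoted $\mathcal D(\mathfrak g)$ in~\cite{hong}. Its square is $-E_iE_i+\|\rho\|^2$, where $\rho$ is the Weyl vector, and the heat coefficients of this operator satisfy
\begin{equation}\label{eq:hong}
 u_k=0\quad\text{for all }k\ge1
\end{equation}
(Hong~\cite[Thm.~3.3 and Prop.~3.5]{hong}).

\section{The Curvature of a Connection with Skew Torsion}\label{sec:curv}

\subsection{Decomposing the Curvature}

The tensor $R^H$ is a section of $\wedge^2\otimes\wedge^2$. This bundle is the orthogonal sum of three subbundles: the algebraic curvature tensors, the $4$-forms, and the tensors that change sign when the two pairs of indices are exchanged. For $U$ in $\wedge^2\otimes\wedge^2$, put $\Ric(U)_{jk}=U_{ijki}$. This contraction is symmetric on the first summand, zero on the second, and skew-symmetric on the third. We shall work with the symmetric bilinear form
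\[ B(U,U')\ldef\langle U,U'\rangle-\langle\Ric(U),\Ric(U')\rangle, \]
for which the three summands are again mutually orthogonal.

\begin{notation}
We attach the following tensors to $H$:
\begin{align*}
 P_{ijkl}&=H_{ijm}H_{klm}, & J_{ijkl}&=P_{ijkl}+P_{jkil}+P_{kijl},\\
 Q_{ijkl}&=\tfrac14(P_{jkil}-P_{ikjl}), & N_{ijkl}&=\tfrac12(\nabla_iH_{jkl}-\nabla_jH_{ikl}).
\end{align*}
The tensor $P$ is symmetric in its two pairs of indices, so $J$ is a $4$-form, and $J/3$ is the $4$-form component of $P$. We abbreviate:
\[ \sigma=\tfrac16J,\qquad\eta=\tfrac14dH,\qquad Q_0=Q-\sigma,\qquad A=N-\eta. \]
\end{notation}

The definition of $\nabla^H$ gives $R^H=R+N-Q$. Since $Q=\frac14(J-P)$, we have
\begin{equation}\label{eq:q0}
 Q_0=-\tfrac14\bigl(P-\tfrac13J\bigr),
\end{equation}
which is an algebraic curvature tensor. Since $N_{ijkl}+N_{klij}=2\eta_{ijkl}$, the tensor $A$ changes sign when the pairs are exchanged. Thus the three components of $R^H$ are displayed by
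\begin{equation}\label{eq:dec}
 R^H=(R-Q_0)+(\eta-\sigma)+A.
\end{equation}
The skew-symmetric part of $\Ric^H$ is
\begin{equation}\label{eq:ricA}
 \Ric(A)=\Ric(N)=-\tfrac12\delta H.
\end{equation}

\begin{lem}\label{lem:alg}
At every point of $M$ we have
\begin{gather}
 B(Q_0,Q_0)=-\tfrac14|\sigma|^2,\label{eq:bqq}\\
 |\nabla H|^2=3|A|^2+|\eta|^2,\qquad
 \nabla_iH_{jkl}\nabla_jH_{ikl}=|A|^2-|\eta|^2.\label{eq:grad}
\end{gather}
\end{lem}

\begin{proof}
Let $T_{jk}=H_{jim}H_{kim}$. Then $\Ric(Q_0)=\Ric(Q)=\frac14T$. The quartic expression $H_{ijm}H_{klm}H_{ijp}H_{klp}$ equals $|P|^2$ if we sum first over $m$ and $p$, and it equals $|T|^2$ if we sum first over the other indices. Hence, by Equation~\eqref{eq:q0},
\[ |Q_0|^2=\tfrac1{16}\bigl(|P|^2-\tfrac19|J|^2\bigr)=|\Ric(Q_0)|^2-\tfrac14|\sigma|^2. \]
This is Equation~\eqref{eq:bqq}.

Next put $\xi=\nabla_iH_{jkl}\nabla_jH_{ikl}$. We have $|N|^2=\frac12(|\nabla H|^2-\xi)$, and
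\[ |dH|^2=4\,\nabla_iH_{jkl}\,(dH)_{ijkl}=4\bigl(|\nabla H|^2-3\xi\bigr). \]
So $|\eta|^2=\frac14(|\nabla H|^2-3\xi)$ and $|A|^2=|N|^2-|\eta|^2=\frac14(|\nabla H|^2+\xi)$. Solving for $|\nabla H|^2$ and $\xi$ gives Equation~\eqref{eq:grad}.
\end{proof}

\subsection{An Integral Formula}

Lemma~\ref{lem:alg} takes care of the terms that are quartic in $H$. There remains the cross term $B(R,Q_0)$, which has no sign. It turns out to be exactly the curvature term in the Weitzenb\"ock formula for $3$-forms.

\begin{lem}\label{lem:weitz}
We have
\[ \int_MB(R,Q_0)=\frac14\int_M\bigl(|A|^2-|\eta|^2-|\delta H|^2\bigr). \]
\end{lem}

\begin{proof}
Integration by parts gives
\[ \int_M\bigl(\nabla_iH_{jkl}\nabla_jH_{ikl}-|\delta H|^2\bigr)
 =-\int_MH_{jkl}\,[\nabla_i,\nabla_j]H_{ikl}. \]
By the Ricci identity,
\[ [\nabla_i,\nabla_j]H_{ikl}=\Ric_{jm}H_{mkl}-R_{ijkm}H_{iml}-R_{ijlm}H_{ikm}. \]
Contract this with $H_{jkl}$. The first term yields $\langle\Ric,T\rangle=4\langle\Ric,\Ric(Q)\rangle$. Each of the other two yields $-R_{ijkl}P_{jkil}=-2\langle R,Q\rangle$. Therefore
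\[ H_{jkl}\,[\nabla_i,\nabla_j]H_{ikl}=-4B(R,Q)=-4B(R,Q_0), \]
and the lemma follows from Equation~\eqref{eq:grad}.
\end{proof}

\begin{prop}\label{prop:key}
For any $3$-form $H$ on a closed Riemannian manifold,
\begin{equation}\label{eq:key}
 \int_M\bigl(|R^H|^2-|\Ric^H|^2\bigr)=\int_M\bigl(|R|^2-|\Ric|^2\bigr)+\frac18\int_Me(H),
\end{equation}
where
\[ e(H)\ldef\tfrac43|\nabla H|^2+2|\delta H|^2+\tfrac16|J-2\,dH|^2. \]
Moreover, at every point,
\begin{equation}\label{eq:upper}
 e(H)\le8|R^H|^2+8|\Ric^H|^2+\tfrac14|dH|^2.
\end{equation}
\end{prop}

\begin{rmk}
Thus the Levi-Civita connection minimizes the left-hand side of~\eqref{eq:key} among all metric connections with skew torsion. As a check on the constants, take a flat Cartan--Schouten connection on the unit $7$-sphere. There $|R|^2-|\Ric|^2=-168$, while $A=0$, $\eta=\sigma$, and $|\sigma|^2=672$, so that $\frac18e(H)=112+56=168$.
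\end{rmk}

\begin{proof}
By Equations~\eqref{eq:dec}, \eqref{eq:ricA}, and~\eqref{eq:bqq},
\[ B(R^H,R^H)-B(R,R)=-2B(R,Q_0)-\tfrac14|\sigma|^2+|\eta-\sigma|^2+|A|^2-\tfrac14|\delta H|^2. \]
By Lemma~\ref{lem:weitz}, eight times the right-hand side has the same integral as
\begin{equation}\label{eq:ealt}
 4|A|^2+4|\eta|^2+8|\eta-\sigma|^2-2|\sigma|^2+2|\delta H|^2.
\end{equation}
Now
\[ 4|\eta|^2+8|\eta-\sigma|^2-2|\sigma|^2=\tfrac43|\eta|^2+\tfrac16|6\sigma-8\eta|^2, \]
and $6\sigma-8\eta=J-2\,dH$. Together with Equation~\eqref{eq:grad}, this shows that the function~\eqref{eq:ealt} is $e(H)$. This proves Equation~\eqref{eq:key}.

To obtain~\eqref{eq:upper}, discard the term $-2|\sigma|^2$ in~\eqref{eq:ealt}. Then use the inequalities $|A|^2+|\eta-\sigma|^2\le|R^H|^2$ and $|\delta H|^2\le4|\Ric^H|^2$, which follow from Equations~\eqref{eq:dec} and~\eqref{eq:ricA}.
\end{proof}

\subsection{The Flat Case}

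The next lemma is the case of closed torsion in the theorem of Cartan and Schouten. We include the short proof.

\begin{lem}\label{lem:flat}
The operator $D$ is of Kostant type if and only if $R^H=0$, $dH=0$, and $F=0$.
\end{lem}

\begin{proof}
If $D$ is of Kostant type, then the left-invariant fields are $\nabla^H$-parallel, and $H$ is bi-invariant and hence closed.

Conversely, suppose that $R^H=0$ and $dH=0$. By Equation~\eqref{eq:dec} we have $A=0$ and $\sigma=\eta=0$. So $J=0$, and $\nabla H=0$ by Equation~\eqref{eq:grad}. Hence
\[ \nabla^H_lH_{ijk}=\nabla_lH_{ijk}+\tfrac12J_{ijkl}=0. \]
The universal cover carries a $\nabla^H$-parallel orthonormal frame $\{E_i\}$. In this frame the components of $H$ are constant, and $[E_i,E_j]=-H_{ijk}E_k$ because $H$ is the torsion. The fields in the span of the $E_i$ have constant length on a complete manifold, so they are complete. It follows that the cover is a Lie group on which they are the left-invariant fields. The structure constants are totally skew-symmetric, so the metric is bi-invariant.
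\end{proof}

\section{The Rigidity Theorem}\label{sec:rigid}

We can now put the two preceding sections together.

\begin{thm}[Rigidity of the Cubic Dirac Operator]\label{thm:main}
Let $M$ be a closed connected Riemannian spin manifold of dimension $n\ge3$. Let $H$ be a real $3$-form on $M$, and let $V$ be a Hermitian vector bundle with a unitary connection. Then the heat coefficients of $D=D_0+\frac14c(H)$ satisfy Equation~\eqref{eq:main}. In particular,
\begin{equation}\label{eq:ineq}
 \int_M\tr(a_2)\le\frac12\int_M\tr(a_1^2).
\end{equation}
Furthermore, the following conditions are equivalent:
\begin{enumerate}
\item Equality holds in~\eqref{eq:ineq}.
\item $a_1=0$ and $a_2=0$.
\item $u_k=0$ near the diagonal for every $k\ge1$.
\item $D$ is of Kostant type.
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}
\item Condition (1) holds whenever
\[ k_t(x,x)=(4\pi t)^{-n/2}\bigl(e^{tb(x)}+O(t^3)\bigr) \]
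for some endomorphism $b$. So no new examples arise if $D^2$ is allowed to be shifted by a constant.
\item Inequality~\eqref{eq:ineq} does not extend to all self-adjoint operators of Dirac type. On the unit $2$-sphere, Killing spinors identify $(D_0+\frac12)^2$ with two copies of the scalar Laplacian plus $\frac14$. For this operator $a_2-\frac12a_1^2=\frac1{90}$.
\item The spin structure is used only locally, to write a Clifford module with a Clifford connection as $\Sp\otimes V$. The theorem and its proof apply to any such Hermitian module over a closed manifold.
\end{enumerate}
\end{rmk}

\begin{proof}
Substituting Equation~\eqref{eq:key} in Equation~\eqref{eq:phi0}, we get
\[ 1440\,\Phi(D)=\int_M\bigl(7|R^H|^2+8|\Ric^H|^2+120|F|^2+e(H)\bigr). \]
This is Equation~\eqref{eq:main}, and it implies~\eqref{eq:ineq}.

If equality holds in~\eqref{eq:ineq}, then $R^H$, $F$, and $\nabla H$ vanish, and so $D$ is of Kostant type by Lemma~\ref{lem:flat}. Thus (1) implies (4). That (4) implies (3) is Equation~\eqref{eq:hong}, because the $u_k$ are locally determined. Evidently (3) implies (2), and (2) implies (1).
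\end{proof}

The theorem shows how far one can go by lifting to a principal bundle on which the higher heat coefficients of a Dirac operator vanish.

\begin{cor}\label{cor:biq}
Let a compact connected Lie group $K$ act freely and isometrically on a closed simply connected spin manifold $X$. Suppose that some twisted Dirac operator with skew torsion on $X$ has $a_1=a_2=0$. Then $X$ is a compact semisimple Lie group with a bi-invariant metric, and $K$ acts by two-sided translations. In other words, $X/K$ is a biquotient.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, $X$ is a Lie group with a bi-invariant metric. It is compact and simply connected, hence semisimple. The identity component of its isometry group therefore consists of the maps $x\mapsto gxh^{-1}$ (Helgason~\cite[Ch.~V, Thm.~4.1]{helgason}).
\end{proof}

\section{The Heat Trace}\label{sec:trace}

If $r$ is the rank of $\Sp\otimes V$, then
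\[ \tr(e^{-tD^2})\sim r\,(4\pi t)^{-n/2}\bigl(I_0+I_1t+I_2t^2+\dotsb\bigr). \]
So the vanishing of any one $I_k$ is a property of the spectrum of $D^2$.

\subsection{Hearing a Lie Group}

Let $\pi$ be a finite-dimensional unitary representation of $\Spin(n)$. Give the associated bundle $V_\pi$ the connection induced by $\nabla^H$, and denote the resulting operator on $\Sp\otimes V_\pi$ by $D_\pi$. On a compact Lie group, with the canonical $3$-form and the left-invariant spin structure, $D_\pi$ is the sum of $\dim\pi$ copies of the cubic Dirac operator.

We call $\pi$ \emph{large} if
\[ -\tau\bigl(\pi_*(b)^2\bigr)\ge\tfrac n{15}|b|^2\qquad\text{for all }b\in\so(n). \]
The exterior algebra $\wedge(\so(n))\otimes\C$ is large for every $n\ge3$. Indeed, suppose that $\operatorname{ad}(b)$ has nonzero eigenvalues $\pm i\theta_1,\pm i\theta_2,\dotsc$. The exterior algebra of the $j$th eigenplane contributes the eigenvalues $0$, $\pm i\theta_j$, $0$. Hence
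\[ -\tau\bigl(\pi_*(b)^2\bigr)=\tfrac12\sum\nolimits_j\theta_j^2=\tfrac14|\operatorname{ad}(b)|^2=\tfrac{n-2}4|b|^2, \]
and $(n-2)/4\ge n/15$.

\begin{thm}\label{thm:hear}
Let $\pi$ be large. For every closed connected Riemannian spin manifold $M$ of dimension $n\ge3$ and every real $3$-form $H$,
\[ 1440\,I_2(D_\pi)\ge\int_M\bigl(|R^H|^2+|dH|^2\bigr), \]
and $I_2(D_\pi)=0$ if and only if $D_\pi$ is of Kostant type. In particular, if $D_\pi^2$ is isospectral to the corresponding operator of a compact Lie group, then $(M,H)$ is locally a compact Lie group with a bi-invariant metric and its canonical $3$-form.
\end{thm}

\begin{proof}
We have $I_2=\frac12\int_M\tau(a_1^2)-\Phi$. By Equations~\eqref{eq:a1sq} and~\eqref{eq:main},
\[ 1440\,I_2=\int_M\Bigl(5(s^H)^2+\tfrac{15}8|dH|^2+240|F|^2-7|R^H|^2-8|\Ric^H|^2-e(H)\Bigr). \]
By the estimate~\eqref{eq:upper}, the integrand is at least
\[ \tfrac{13}8|dH|^2+240|F|^2-15|R^H|^2-16|\Ric^H|^2. \]
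Since $F_{ij}=\pi_*(R^H(e_i,e_j))$ and $\pi$ is large, $240|F|^2\ge16n|R^H|^2$. The Cauchy--Schwarz inequality gives $|\Ric^H|^2\le(n-1)|R^H|^2$. So the integrand is at least $|dH|^2+|R^H|^2$.

If $I_2=0$, then $R^H=0$ and $dH=0$. Hence $F=0$ too, and Lemma~\ref{lem:flat} applies. The converse follows from Equation~\eqref{eq:hong}.
\end{proof}

For closed torsion, the untwisted operator and even the scalar Laplacian suffice under additional hypotheses.

\begin{cor}\label{cor:spec}
Suppose that $dH=0$ and that $V$ is the trivial line bundle.
\begin{enumerate}
\item Assume that $s^H$ does not change sign, as is the case when $(M,H)$ is locally homogeneous. Then $I_1(D)=I_2(D)=0$ if and only if $D$ is of Kostant type.
\item Assume that $\Ric^H=0$, and let $L_k$ be the integrated heat coefficients of the Laplacian on functions. Then $2L_0L_2\ge L_1^2$, with equality if and only if $D$ is of Kostant type.
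\end{enumerate}
\end{cor}

\begin{rmk}
Urakawa's formula for a compact Lie group says that $\sum L_kt^k=L_0e^{t\|\rho\|^2}$. By part (2), its first three terms characterize the Lie groups locally among the pairs with $dH=0$ and $\Ric^H=0$.
\end{rmk}

\begin{proof}
(1) By Equation~\eqref{eq:a1}, $a_1=-\frac1{12}s^H$. If $I_1=0$, then $a_1=0$, and so $\Phi(D)=-I_2$. Now apply Theorem~\ref{thm:main}.

(2) Here $\eta=0$ and $\delta H=0$. So the expression~\eqref{eq:ealt} gives $e(H)=4|A|^2+6|\sigma|^2\le6|R^H|^2$. By Equations~\eqref{eq:coef} and~\eqref{eq:key},
\[ L_2=\int_M\frac{s^2}{72}+\frac1{180}\int_M\bigl(|R|^2-|\Ric|^2\bigr)
 \ge\frac{L_1^2}{2L_0}+\frac1{720}\int_M|R^H|^2. \]
Thus $2L_0L_2=L_1^2$ forces $R^H=0$. Conversely, if $D$ is of Kostant type, then $s$ is constant and $e(H)=0$, so equality holds.
\end{proof}

\subsection{Prescribing the Heat Invariants}

From now on $V$ is the trivial line bundle, and we regard $I_k$ as a function of the pair $(g,H)$, where $g$ is the metric. We shall see that the hypothesis $a_1=a_2=0$ in Theorem~\ref{thm:main} cannot be replaced by the vanishing of all the $I_k$ with $k\ge1$.

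We need the leading terms found by Branson, Gilkey, and {\O}rsted~\cite{bgo}, in the following special case. For an operator $\nabla^*\nabla+W$ over a flat torus, with bundle curvature $\Omega$, and for $k\ge3$,
\begin{equation}\label{eq:bgo}
 \int\tau(a_k)=\gamma_k\int\tau\Bigl(2(2k-1)\,\nabla^{k-2}W\cdot\nabla^{k-2}W+\nabla^{k-2}\Omega_{ij}\cdot\nabla^{k-2}\Omega_{ij}\Bigr)+\dotsb.
\end{equation}
Here $\gamma_k$ is a nonzero constant, and the dots stand for the integral of a polynomial all of whose terms have degree at least three in $W$, $\Omega$, and their covariant derivatives.

\begin{lem}\label{lem:wave}
Let $n\ge5$, let $k\ge1$, and fix a sign. On any Euclidean ball there are compactly supported perturbations of the pair (Euclidean metric, $H=0$), depending continuously on parameters $b\ge0$ and $\lambda\ge1$ and trivial for $b=0$, with the following properties as $\lambda\to\infty$, uniformly for bounded $b$:
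\begin{enumerate}
\item The change in $I_j$ tends to $0$ for $j<k$.
\item The change in $I_k$ tends to $Cb^2$, where $C\ne0$ has the given sign.
\item If $k\ge3$, then the metric is unchanged and $H$ tends to $0$ in $C^{k-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth function $\phi$, compactly supported in the ball, with $\int\phi^2=2$. Put $f_\lambda=\phi\cos(\lambda x_1)$.

For $k=1$ or $2$, keep $H=0$ and take
\[ g=dx_1^2+\sum_{i=2}^ne^{2h_iv}dx_i^2,\qquad v=b\lambda^{-k}f_\lambda, \]
with constants $h_i$. Let $p=\sum h_i$ and $q=\sum h_i^2$, and let a prime denote $\partial/\partial x_1$. The change in volume tends to zero. Apart from terms containing derivatives of $v$ in the other directions, the curvature operator is diagonal with sectional curvatures
\[ K_{1i}=-h_iv''-h_i^2(v')^2,\qquad K_{ij}=-h_ih_j(v')^2. \]
After an integration by parts, the total scalar curvature of the ball is the integral of a quadratic form in $dv$, whose coefficients are smooth functions of $v$. The coefficient of $(v')^2$ is $(p^2-q)e^{pv}$. Since $I_1=-\frac1{12}\int s$, the change in $I_1$ tends to $-\frac1{12}(p^2-q)b^2$ if $k=1$, and to $0$ if $k=2$.

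By Equations~\eqref{eq:phi0} and~\eqref{eq:a1sq}, we have $1440\,I_2=\int(5s^2-8|\Ric|^2-7|R|^2)$ when $H=0$. For $k=2$, up to errors that are $O(1/\lambda)$,
\[ s^2=4p^2(v'')^2,\qquad|\Ric|^2=(p^2+q)(v'')^2,\qquad|R|^2=4q(v'')^2. \]
So the change in $I_2$ tends to $\frac1{120}(p^2-3q)b^2$. Both $p^2-q$ and $p^2-3q$ are negative for $h=(1,-1,0,\dotsc,0)$. For $h=(1,\dotsc,1)$ they equal $(n-1)(n-2)$ and $(n-1)(n-4)$, which are positive.

For $k\ge3$, keep the Euclidean metric and take $H=v\omega$, where $v=b\lambda^{1-k}f_\lambda$ and $\omega$ is a constant $3$-form. Property (3) is clear. For $j\ge1$, the function $\tau(a_j)$ is a polynomial in $H$ and its derivatives. By scaling, a monomial of degree $m$ in this polynomial contains $2j-m$ derivatives, and so it is $O(\lambda^{2j-mk})$. The linear monomials integrate to zero. This proves (1), and it shows that only the quadratic monomials contribute to the limit of the change in $I_k$.

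The parts of $W$ and $\Omega_{ij}$ that are linear in $H$ are $c(\eta)$ and $\frac14N_{ijlm}c_lc_m$. Placing the ball in a flat torus, we see from Equation~\eqref{eq:bgo} that the quadratic part of $I_k$ is
\[ \gamma_k\int\Bigl(\tfrac{2k-1}{12}|\nabla^{k-2}\eta|^2-\tfrac18|\nabla^{k-2}N|^2\Bigr). \]
In the limit only derivatives in $x_1$ matter. Keeping only these, we have
\begin{align*}
 |\eta|^2&=0, & |N|^2&=2(v')^2 &&\text{for }\omega=dx_1\wedge dx_2\wedge dx_3,\\
 |\eta|^2&=\tfrac32(v')^2, & |N|^2&=3(v')^2 &&\text{for }\omega=dx_2\wedge dx_3\wedge dx_4.
\end{align*}
The corresponding limits are $-\frac14\gamma_kb^2$ and $\frac{k-2}4\gamma_kb^2$, and they have opposite signs.
\end{proof}

\begin{thm}\label{thm:flex}
Let $M$ be a closed spin manifold of dimension $n\ge5$, and let $\alpha_0,\alpha_1,\dotsc$ be real numbers with $\alpha_0>0$. There exist a smooth metric $g$ and a smooth $3$-form $H$ on $M$ such that $I_k(g,H)=\alpha_k$ for every $k\ge0$.
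\end{thm}

\begin{rmk}
In particular, every such manifold carries a Dirac operator with torsion whose heat trace agrees, modulo $O(t^\infty)$, with that of the cubic Dirac operator of any given compact Lie group of the same dimension. The construction is modeled on the proof of Borel's lemma on Taylor series.
\end{rmk}

\begin{proof}
Choose a metric $g_0$ of volume $\alpha_0$ that is Euclidean on some coordinate ball. Inside this ball choose disjoint closed balls $B_0,B_1,\dotsc$. We shall construct, for each $k$, a continuous path of perturbations of $(g_0,0)$ supported in the interior of $B_k$, with parameter $\theta\in[-1,1]$. Let $\Delta_{jk}(\theta)$ denote the resulting change in $I_j$.

For $k=0$, take a smooth function $\psi\not\equiv0$ supported in the interior of $B_0$, with $0\le\psi\le\frac12$. Multiply the metric by $(1+\theta\psi)^{2/n}$. Then $\Delta_{00}(\theta)=\theta\epsilon$, where $\epsilon=\int\psi>0$.

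Let $k\ge1$, and suppose that the earlier paths have been chosen. For $\pm\theta\ge0$, use the perturbation of Lemma~\ref{lem:wave} with the sign $\pm$ and the amplitude $|\theta|b$. Taking first $b$ and then $\lambda$ large, we can arrange that
\begin{gather*}
 \pm\Delta_{kk}(\pm1)\ge|\alpha_k-I_k(g_0,0)|+\sum_{l<k}\max|\Delta_{kl}|+\epsilon,\\
 \max|\Delta_{jk}|\le2^{-k}\epsilon\quad\text{for }j<k,
\end{gather*}
and that, if $k\ge3$, the $C^{k-2}$-norm of the $3$-form is at most $2^{-k}$ along the whole path.

Given a point $\boldsymbol\theta=(\theta_0,\theta_1,\dotsc)$ of the cube $[-1,1]^{\mathbb N}$, make all the perturbations at once. Only three of them affect the metric, and the series of $3$-forms converges in every $C^r$-norm. So we obtain a smooth pair $(g,H)$, which agrees with $(g_0,0)$ to infinite order at every point outside the open balls. The heat coefficients are local, and hence
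\[ G_j(\boldsymbol\theta)\ldef I_j(g,H)-\alpha_j=I_j(g_0,0)-\alpha_j+\sum_{k=0}^\infty\Delta_{jk}(\theta_k). \]
The series converges uniformly, so $G_j$ is continuous for the product topology. The terms with $k>j$ add up to at most $\epsilon$ in absolute value. Therefore $G_j\ge0$ on the face $\theta_j=1$, and $G_j\le0$ on the face $\theta_j=-1$.

Fix $m$ and set $\theta_k=0$ for $k>m$. By the Poincar\'e--Miranda theorem~\cite{miranda}, continuous functions $G_0,\dotsc,G_m$ on $[-1,1]^{m+1}$ with these signs on opposite faces have a common zero. The zero sets of the $G_j$ are thus closed subsets of a compact space with the finite intersection property. Any point in their intersection gives the required pair.
\end{proof}

\end{document}
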